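\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\VV}{\mathcal V}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Finite $p$-groups with a Frobenius group of automorphisms whose kernel is an arbitrary $p$-group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a Frobenius group $FH$, whose kernel $F$ is any $p$-group and whose complement $H$ is cyclic of order $q$, acts on a finite $p$-group $P$, and let $C_P(H)$ have nilpotency class $c$. We prove that $P$ has a characteristic subgroup whose class is bounded in terms of $c$ and $q$ and whose index is bounded in terms of $|F|$ and $|C_P(F)|$, unless $p=2$, or $p^a+1$ divides $q$ for some $a\ge1$, or $p=3$ and $13\mid q$, or $p=5$ and $31\mid q$. For each excluded pair $(p,q)$ there are counterexamples. Khukhro and Makarenko had obtained such a subgroup for cyclic $F$. The proof rests on a new theorem about Lie algebras of characteristic zero, and the exceptions come from simple Lie algebras.
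\end{abstract}

\section{Introduction}

Since the work of Alperin \cite{al} and Khukhro \cite{kh85}, $p$-automorphisms of finite $p$-groups with few fixed points have been studied by means of theorems on fixed-point-free automorphisms of Lie rings. One such theorem, due to Khukhro, Makarenko and Shumyatsky \cite{kms}, concerns a Frobenius group of automorphisms $FH$ of a Lie algebra $L$. If the kernel $F$ is cyclic, $C_L(F)=0$, and $C_L(H)$ is nilpotent of class $c$, then $L$ is nilpotent of $(c,|H|)$-bounded class, that is, of class bounded in terms of $c$ and $|H|$ alone. Khukhro and Makarenko \cite[Theorem~1.1]{km} deduced a `unipotent' version. If $FH$ acts on a finite $p$-group $P$, the kernel is a cyclic $p$-group, and $C_P(H)$ has class $c$, then $P$ has a characteristic subgroup of $(c,|F|,|C_P(F)|)$-bounded index and $(c,|H|)$-bounded class. They treated coprime actions in \cite{km2}.

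An example in \cite{km}, with $|F|=4$ and $|H|=3$, shows that the word `cyclic' cannot simply be deleted. The closest positive result for other kernels that we know is that of Caldeira and de Melo \cite{cm}. For a supersoluble $FH$ with fixed-point-free kernel they bound the class in terms of $c$ and $|FH|$. Bounds independent of a non-cyclic kernel were obtained under additional hypotheses on the centralizers of its elements; see, for example, \cite{as}.

Here we determine exactly when the restriction on the kernel can be dropped, the complement being cyclic (as it automatically is in \cite{km}).

\begin{definition}
Let $p$ be a prime and $q>1$ an integer coprime to $p$. The pair $(p,q)$ is \emph{exceptional} if one of the following holds:

(i) $p=2$;

(ii) $p^a+1$ divides $q$ for some $a\ge1$;

(iii) $p=3$ and $13\mid q$, or $p=5$ and $31\mid q$.
\end{definition}

\begin{theorem}\label{main}
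Let $FH$ be a Frobenius group of automorphisms of a finite $p$-group $P$, with kernel an arbitrary $p$-group $F$ and with cyclic complement $H$ of order $q$. Let $C_P(H)$ have nilpotency class $c$. If $(p,q)$ is not exceptional, then $P$ has a characteristic subgroup of $(|F|,|C_P(F)|)$-bounded index and $(c,q)$-bounded nilpotency class.
\end{theorem}

\begin{theorem}\label{sharp}
For every exceptional pair $(p,q)$ there is a Frobenius group $FH$, with $F$ an elementary abelian $p$-group and $H$ cyclic of order $q$, acting on a family of finite $p$-groups $P_t$ with the following properties. The orders $|C_{P_t}(F)|$ are bounded, the subgroups $C_{P_t}(H)$ are abelian, and the $P_t$ do not have subgroups of bounded index and bounded derived length.
\end{theorem}

If $F$ is cyclic, then $q$ divides $p-1$, and no pair with $q<p$ is exceptional. So Theorem~\ref{main} contains \cite[Theorem~1.1]{km}, and shows that for every complement occurring there the kernel may be arbitrary. It also covers, for instance, all odd $q$ when $p\ge7$. The index no longer depends on $c$. In this generality it must depend on $|F|$ (Example~\ref{index}).

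The underlying result on Lie algebras is as follows.

\begin{theorem}\label{lie}
Let $FH$ be a Frobenius group whose kernel is a $p$-group and whose complement is cyclic of order $q$, where $(p,q)$ is not exceptional. If $FH$ acts on a Lie algebra $L$ of characteristic $0$ so that $C_L(F)=0$ and $C_L(H)$ is nilpotent of class $c$, then $L$ is nilpotent of $(c,q)$-bounded class.
\end{theorem}

Iusa's examples \cite{iu} show that this bound must depend on $q$. For non-cyclic complements we obtain a partial result.

\begin{theorem}\label{large}
There is a number $p_0=p_0(c,q)$ such that for $p>p_0$ the conclusions of Theorems~\ref{main} and~\ref{lie} hold for every complement of order $q$, cyclic or not.
\end{theorem}

We have not determined the exact exceptions for non-cyclic complements, and our bounds are not explicit.

The proof begins by showing that the multiplication algebra of $L$ is spanned, over the group algebra, by products of bounded length (\S\,2). For a fixed group $FH$ we then show that the only obstruction to nilpotency is a finite-dimensional semisimple algebra, and that this forces $(p,q)$ to be exceptional (\S\,3). The dependence on $F$ is removed in \S\,4, and \S\,5 deals with groups and examples.

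\section{Lie algebra technique}

Throughout, $G=FH$ is a finite Frobenius group with kernel $F$ and complement $H$ of order $q$, and $c,s$ are positive integers. Actions need not be faithful. Unless stated otherwise, Lie algebras are over $\CC$. Modules are right modules, and $L$ acts on itself by $y\cdot z=[y,z]$. Commutators are left-normed, and $[X,{}_kY]=[X,Y,\dots,Y]$ with $k$ copies of $Y$.

\begin{definition}
Let $\VV=\VV(G,c,s)$ be the class of Lie algebras $L$ with an action of $G$ such that
$$\gamma_{c+1}(C_L(H))=0\qquad\text{and}\qquad [L,{}_sC_L(F)]=0.$$
We write $C=C_L(H)$.
\end{definition}

Fixed points are the images of averaging operators, so $\VV$ is a variety of algebras with operators. We use two known facts.

\begin{itemize}
\item[(KS)] A $(\ZZ/q\ZZ)$-graded Lie algebra with $[L,{}_kL_0]=0$ is soluble of $(k,q)$-bounded derived length \cite{ks}. For $L_0=0$ this is Kreknin's theorem.
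\item[(BZ)] A Lie algebra graded by a finite group satisfies a non-trivial polynomial identity if its identity component does \cite{bz}.
\end{itemize}

We also need a known consequence of a theorem of Zelmanov.

\begin{lemma}\label{zel}
A simple Lie algebra of characteristic $0$ with a non-trivial finite $\ZZ$-grading and a non-trivial polynomial identity is finite-dimensional over its centroid.
\end{lemma}

\begin{proof}
By \cite{z1}, a simple algebra with such a grading that is not finite-dimensional over its centroid has one of the following forms. It is $[A,A]$ or $[K,K]$ modulo the centre, where $A$ is a simple associative algebra and $K$ is the set of skew elements of an involution of $A$. Or it is the Tits--Kantor--Koecher algebra of the Jordan algebra of a symmetric bilinear form on an infinite-dimensional space.

In the first two cases the Lie identity gives a non-trivial identity, possibly with involution, on $A$. Then $A$ is a PI-algebra \cite{am}, so it is finite-dimensional over its centre. In the last case the algebra contains orthogonal Lie algebras of arbitrarily large dimension and satisfies no identity.
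\end{proof}

The next lemma is standard; compare \cite[\S\,2]{kms}.

\begin{lemma}\label{frob}
{\rm(a)} If $G$ acts on a set, then every $F$-orbit contains at most one point with non-trivial stabilizer in $H$.

{\rm(b)} Every $\CC G$-module $V$ is the sum of $C_V(F)$ and the subspaces $C_V(H)f$, $f\in F$. If $C_V(F)=0$ and $\dim V<\infty$, then $\dim V=q\dim C_V(H)$.
\end{lemma}

\begin{proof}
(a) Suppose that $1\ne h,h'\in H$ fix $\omega$ and $\omega f$, respectively. By the Schur--Zassenhaus theorem, $h$ lies in a complement $H_1$ to $F_\omega$ in the stabilizer $G_\omega$, and $fh'f^{-1}\in H_1^{f_1}$ for some $f_1\in F_\omega$. Distinct conjugates of $H$ intersect trivially. Hence $H_1\le H$ and $f^{-1}=f_1$, so that $\omega f=\omega$.

(b) Both assertions follow from the equality
$\sum_{f\in F}\sum_{h\in H}h^f=|F|+\sum_{h\ne1}\sum_{f\in F}hf$,
the second by taking traces.
\end{proof}

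\begin{definition}
For $L\in\VV$, let $R=R(L)$ be the quotient of the skew group algebra $U(L)\rtimes G$ by the relations
$$\varepsilon\, C^c=0,\qquad C_L(F)^s=0,\qquad\text{where }\varepsilon=\sum_{h\in H}h.$$
Here $U(L)$ is the universal enveloping algebra, and $X^k$ is the span of associative products of $k$ elements of $X$. We put $L^{\le k}=\CC+L+\dots+L^k$.
\end{definition}

Every $G$-invariant ideal of $L$ is an $R$-module.

\begin{proposition}\label{length}
There is $n=n(G,c,s)$ such that $R=\CC G\cdot L^{\le n}$ for every $L\in\VV$. If $L$ is soluble of derived length $k$, then $L^{(n+1)^k}=0$ in $R$.
\end{proposition}

\begin{proof}
Regard the regular module $B=\CC G$ as an abelian Lie algebra. We claim that $B^{n+1}=0$ in $R(B)$ for some $n$. The algebra $R(B)$ is a finite module over the finitely generated algebra of $G$-invariants of $U(B)$, which acts centrally. So if the claim is false, the Nullstellensatz gives a finite-dimensional $R(B)$-module $V=\bigoplus V_\lambda$ in which $B$ has a non-zero generalized weight.

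All weights vanish on $C_B(F)$. If a weight $\lambda$ has trivial stabilizer in $H$, then $V_\lambda\varepsilon\, C_B(H)^c=0$ implies $V_\lambda C_B(H)^c=0$, so $\lambda$ vanishes on $C_B(H)$. The sum of an $F$-orbit of weights is $F$-invariant and vanishes on $C_B(F)$, so it is zero. By Lemma~\ref{frob}(a), all its terms except possibly one vanish on $C_B(H)$, and therefore all do. As $F$ permutes the weights, they also vanish on every $C_B(H)f$. By Lemma~\ref{frob}(b) they are zero, a contradiction.

Now filter $R(L)$ by the subspaces $\CC G\cdot L^{\le k}$. In the associated graded algebra the images of elements of $L$ commute, and the defining relations of $R$ still hold. For $y\in L$, the $G$-homomorphism $B\to L$ with $1\mapsto y$ therefore shows that $y^{n+1}=0$ in the graded algebra. By linearization its component of degree $n+1$ is zero. This proves the first assertion.

If $L$ is abelian, then $R$ is itself graded, so $L^{n+1}=0$. In general, let $K$ be the last non-zero term of the derived series. Then $K^{n+1}=0$, and for any $R$-module $V$ the factors $VK^i/VK^{i+1}$ are $R(L/K)$-modules. Induction on $k$ completes the proof.
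\end{proof}

\section{Semisimple Lie algebras}

In this section $H=\langle h\rangle$ is cyclic. The eigenspaces of $h$ define $(\ZZ/q\ZZ)$-gradings $L=\bigoplus L_i$ and $W=\bigoplus W_i$ on algebras and modules, with $L_0=C$. Our aim is the following.

\begin{proposition}\label{dich}
Either the algebras in $\VV$ are nilpotent of bounded class, or $\VV$ contains a non-zero finite-dimensional semisimple algebra.
\end{proposition}

Let $L\in\VV$ be finitely generated. Then $R$ has at most countable dimension, and we can use Dixmier's form of Schur's lemma: the endomorphisms of a simple module of at most countable dimension over $\CC$ are scalars. By Clifford's theorem a simple $R$-module is a finite direct sum of simple $L$-modules. By Maschke's argument it is also semisimple as an \emph{$LH$-module}, that is, over $U(L)\rtimes H$.

\begin{lemma}\label{cliff}
Let $W$ be a simple $R$-module with $WL\ne0$, and let $V$ be a simple $LH$-submodule. Then

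{\rm(a)} as an $L$-module, $W$ is a direct sum of copies of $V$;

{\rm(b)} $V_i\ne0$ and $V_iC^c=0$ for some $i$;

{\rm(c)} for every homogeneous $0\ne v\in V$ there is $m$ with $V=vL^{\le m}$.
\end{lemma}

\begin{proof}
The group $G$ permutes the $L$-isotypic components of $W$ transitively. Suppose that $F$ moves one of them. By Lemma~\ref{frob}(a) there is a regular $H$-orbit of components. Its sum $W'$ satisfies $W'C^c=0$, because $\varepsilon C^c=0$. The image $\bar L$ of $L$ in $\End W'$ is graded and $[\bar L,{}_{2c-1}\bar L_0]=0$, so $\bar L$ is soluble by (KS). Thus a term of the derived series of $L$ annihilates $W'$, and hence $W$. By Proposition~\ref{length}, $L$ acts nilpotently on $W$. This gives $WL=0$, a contradiction.

So $H$ is transitive on the components. For any simple $LH$-submodule $V'$ we then have $\operatorname{Hom}_L(V,V')\ne0$. An eigenvector of $h$ in this space is an $L$-isomorphism that shifts the grading. This proves (a), and (b) follows once $W_0\ne0$. If $W_0=0$, then $F$ acts trivially on $W$ by Lemma~\ref{frob}(b). In that case $L$ and $C_L(F)$ have the same image in $\End W$, and again $L$ acts nilpotently.

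For (c), note that $V=vU(L)$, while $W=v\,\CC G\,L^{\le n}$ by Proposition~\ref{length}. Apply an $L$-projection of $W$ onto $V$. It maps the finite set $vG$ into some $vL^{\le k}$, whence $V=vL^{\le k+n}$.
\end{proof}

Fix $x\in C$. Consider multilinear maps $\mu(y_1,\dots,y_m)$ with values in an $R$-module, each variable ranging over $L$ or over a fixed component $L_j$. They form a module over $R[t]=R[t_1,\dots,t_m]$, where $R$ acts on the values and
$$(\mu t_j)(y_1,\dots,y_m)=\mu(y_1,\dots,[y_j,x],\dots,y_m).$$
We call $\mu$ \emph{torsion} if it is annihilated by a non-zero polynomial in $\CC[t]$. If $vx=\lambda v$ and $\phi$ is a multilinear associative polynomial, then the map $\mu=v\phi(y_1,\dots,y_m)$ satisfies
\begin{equation}\label{tau}
\mu x=\mu\tau,\qquad \tau=\lambda+t_1+\dots+t_m.
\end{equation}
We also use the rule
\begin{equation}\label{move}
z\,\phi(y_1,\dots,y_m)=\phi(y_1,\dots,y_m)\,z-\sum_j\phi(y_1,\dots,[y_j,z],\dots,y_m).
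\end{equation}

\begin{lemma}\label{spec}
Let $\tau,\pi\in\CC[t]$. Suppose that $\mu x=\mu\tau$ and that no power of $\pi\tau$ annihilates $\mu$. Then there are $\alpha\in\CC^m$ with $\pi(\alpha)\tau(\alpha)\ne0$ and a vector $v'\ne0$ in a simple $R$-module such that $v'x=\tau(\alpha)v'$ and the following holds. If $\phi$ is a multilinear polynomial in new variables, with indeterminates $t'$, and $\theta(t,t')$ annihilates $\mu\phi$, then $\theta(\alpha,t')$ annihilates $v'\phi$.
\end{lemma}

\begin{proof}
Inverting $\pi\tau$ in $\mu R[t]$ gives a non-zero cyclic module over $R[t,(\pi\tau)^{-1}]$. Take a simple quotient. On it the $t_j$ act as scalars $\alpha_j$, so it is a simple $R$-module. The image $v'$ of $\mu$ has the required properties.
\end{proof}

\begin{lemma}\label{alg}
If $\ad x$ is not nilpotent on $L$, then $x$ acts on some simple $R$-module as an algebraic operator that is not nilpotent.
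\end{lemma}

\begin{proof}
Let $\delta_0=y_1$, and let $\delta_{k+1}$ be the commutator of two copies of $\delta_k$ in disjoint variables. Consider the following assertion.

\smallskip\noindent
$(T_k)$ \emph{Some simple $R$-module $W$ contains an eigenvector $v$ of $x$, with eigenvalue $\lambda\ne0$, such that $v\delta_k$ is annihilated by a non-zero polynomial $\theta$.}
\smallskip

For given $\lambda$ and $\theta$, such vectors and zero form a subspace invariant under $H$ and under $L$-endomorphisms. So in $(T_k)$ we may always take $v$ to be a homogeneous element of a simple $LH$-submodule $V$.

By Kreknin's theorem applied to a free Lie algebra, for some $k$ the commutator $\delta_k$ in any homogeneous variables is a linear combination of multilinear commutators, each having a subcommutator of degree $0$. Since $[C,{}_cx]=0$, such a commutator is annihilated by $(\sum t_j)^c$, the sum being over the variables of that subcommutator. Hence $\delta_k$ is torsion on $L$. Lemma~\ref{spec} applied to the identity map of $L$, with $\tau=t_1$ and $\pi=1$, now gives $(T_k)$ for this $k$.

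\medskip
\emph{We show that $(T_{k+1})$ implies $(T_k)$.} Take $v,V,\lambda,\theta$ from $(T_{k+1})$ and $i$ from Lemma~\ref{cliff}(b). We have $V=vU(L)=V_iU(L)$. So $v$ is a sum of elements $vz_1\cdots z_m$, with homogeneous $z_j\in L$, each having an initial segment in $V_i$. As $\lambda\ne0$, one of these elements is not annihilated by any power of $x$. Let its factors $z_j$ range over their components. We obtain a multilinear map $\mu=vww'$, where $w,w'$ are words in the $z_j$, such that $vw$ has values in $V_i$ and no power of the polynomial $\tau$ in \eqref{tau} annihilates $\mu$.

Let $\zeta_1,\dots,\zeta_q$ be copies of $\delta_k$ in disjoint sets of new variables $y_j$. Write $t$ for the indeterminates of the $z_j$, and $t'$ for those of the $y_j$. Call a multilinear map in all these variables \emph{negligible} if it is annihilated by a polynomial in $t,t'$ that remains non-zero under every substitution of complex numbers for $t$. Negligible maps form a vector space. We claim that
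\begin{equation}\label{claim}
\mu\,\zeta_1\cdots\zeta_q\ \text{ is negligible.}
\end{equation}
It suffices to prove this with each $y_j$ restricted to one component.

Let $\tilde y_j$ denote a commutator of $y_j$ with some, possibly none, of the $z$-variables. Every multilinear expression
$$v\,u\,\delta_{k+1}(\tilde y_1,\tilde y_2,\dots)\,u',$$
where $u,u'$ are words, is negligible. Indeed, move $\delta_{k+1}$ next to $v$ by \eqref{move}. Each resulting term is annihilated by a polynomial $\theta(t'_1+\ell_1,t'_2+\ell_2,\dots)$, where the $\ell_j$ are sums of indeterminates other than $t'_1,\dots,t'_{2^{k+1}}$. This polynomial stays non-zero whatever values these other indeterminates take.

By \eqref{move}, the map in \eqref{claim} is a linear combination of terms $vw\,\tilde\zeta_1\cdots\tilde\zeta_q\,w''$, where $\tilde\zeta_a$ is $\zeta_a$ with arguments $\tilde y_j$. Since $[\tilde\zeta_a,\tilde\zeta_b]$ has the form $\delta_{k+1}(\tilde y)$, the $\tilde\zeta_a$ can be permuted modulo negligible maps. Among $q$ residues modulo $q$, some non-empty collection has zero sum. Place first a non-empty collection of the $\tilde\zeta_a$ whose degrees have zero sum. The initial segment ending with these factors has values in $V_i$, so it is annihilated by $x^c$. By \eqref{tau} the whole term is annihilated by $(\lambda+\ell)^c$, where $\ell$ is a sum of indeterminates including some $t'_j$. This proves \eqref{claim}.

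Lemma~\ref{spec}, applied to $\mu$ with $\pi=1$, gives an eigenvector $v_1$ with non-zero eigenvalue such that $v_1\zeta_1\cdots\zeta_q$ is torsion. Choose $l\ge0$ such that $\mu_1=v_1\zeta_1\cdots\zeta_l$ is not torsion, while $\mu_1\zeta_{l+1}$ is annihilated by some $\theta_1\ne0$. Regard $\theta_1$ as a polynomial in the indeterminates of $\zeta_{l+1}$, and let $\pi$ be one of its non-zero coefficients. Lemma~\ref{spec} applied to $\mu_1$ and $\pi$ gives $(T_k)$.

\medskip
Thus $(T_0)$ holds, with $\theta$ a monic polynomial in one indeterminate. By \eqref{move}, for each $j$ the map $vy_1\cdots y_m$ is annihilated by a product of polynomials $\theta(t_j+\ell)$, where the $\ell$ are sums of some of $t_1,\dots,t_{j-1}$. Its annihilator therefore has finite codimension in $\CC[t]$. By \eqref{tau}, a non-zero polynomial in $x$ annihilates $vL^m$. Lemma~\ref{cliff}(c) and (a) now show that $x$ is algebraic on $W$. It is not nilpotent, as $\lambda\ne0$.
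\end{proof}

\begin{proof}[Proof of Proposition~\ref{dich}]
Suppose first that $\ad x$ is nilpotent for all $x\in C$ in every finitely generated $L\in\VV$. The free $2$-generator algebra of $\VV$ then gives an identity $[y,{}_Nx]=0$ for $x\in C$. Linearization and induction on the derived length of $C$, as in Proposition~\ref{length}, yield an identity $[L,{}_{N'}C]=0$. By (KS) and Proposition~\ref{length}, the algebras in $\VV$ are nilpotent of bounded class.

Otherwise Lemma~\ref{alg} gives a finitely generated $L$, an element $x\in C$, and a simple $R$-module $W$ on which $x$ is algebraic and not nilpotent. For any such module,
\begin{equation}\label{nonnil}
\ad x\ \text{ is not nilpotent on the image of $L$ in }\End W.
\end{equation}
If it were, the generalized null space of $x$ in a simple $LH$-submodule $V$ would be an $LH$-submodule. It is non-zero by Lemma~\ref{cliff}(b), so $x$ would be nilpotent on $V$, and on $W$ by Lemma~\ref{cliff}(a).

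Replace $L$ by its image in $\End W$. Now $L$ is graded by the finitely many generalized eigenspaces of $\ad x$. The sum $L_*$ of those with non-zero eigenvalues is non-zero by \eqref{nonnil}. An ideal contains $L_*$ as soon as it contains the $L_*$-components of a finite generating set of the Lie algebra $L$. By Zorn's lemma we can pass to a quotient in which $L_*\ne0$ and every non-zero $G$-invariant ideal contains $L_*$. Then the $G$-invariant ideal $I$ generated by $L_*$ is a simple $R$-module. Since $\ad x$ is nilpotent on $L/I$, statement \eqref{nonnil} for the module $I$ shows that $I$ is not abelian. Hence $I=[I,I]$.

Let $J$ be a proper $G$-invariant ideal of $I$. From $[J,L]\subseteq I$ we get $[\gamma_{k+1}(J),L]\subseteq\gamma_k(J)$. By Proposition~\ref{length}, $\gamma_{n+1}(J)R\subseteq J$, and so $\gamma_{n+1}(J)=0$. A finite sum of nilpotent ideals of $I$ is nilpotent, and therefore proper. It follows that $I$ has a largest nilpotent ideal $J$, and that $S=I/J\ne0$ has no proper non-zero $G$-invariant ideals. Being generated as an ideal by one $G$-orbit, $S$ has a maximal ideal, whose $G$-conjugates intersect trivially. Thus $S$ is a finite direct sum of isomorphic simple algebras.

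Choose a homomorphism to $\ZZ$ from the group generated by the eigenvalues of $\ad x$ that is non-zero on each non-zero eigenvalue. It gives a finite $\ZZ$-grading of $I$, and so an action of $\CC^*$ by automorphisms. This action preserves $J$, and it preserves each simple summand of $S$ because $\CC^*$ is divisible. If it were trivial on $S$, then $J$ would contain the ideal $L_*+[L_*,L_*]$ of $L$ and its $G$-conjugates, whose sum is $I$. So some summand has a non-trivial finite grading. By (BZ) and Lemma~\ref{zel} it is finite-dimensional over its centroid, which is $\CC$ by Schur's lemma. Therefore $S\in\VV$ is the required algebra.
\end{proof}

\begin{lemma}\label{class}
If $F$ is a $p$-group and $\VV$ contains a non-zero finite-dimensional semisimple algebra $S$, then $(p,q)$ is exceptional.
\end{lemma}

\begin{proof}
We may assume that $p$ is odd. The fixed-point subalgebra of a finite group is reductive in $S$. Hence $C_S(F)=0$ and $C_S(H)$ is abelian. In particular, $H$ has no regular orbit on the simple summands, so $F$ normalizes each of them by Lemma~\ref{frob}(a). It is enough to show that $(p,q_1)$ is exceptional for a divisor $q_1$ of $q$. Replacing $H$ by the stabilizer of a summand, we may therefore assume that $S$ is simple.

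The rank of $C_S(h)$ is the number $k$ of orbits of $h$ on the nodes of the Dynkin diagram \cite[Ch.~8]{kac}. By Lemma~\ref{frob}(b), $q=(\dim S)/k$. For type $A_{l-1}$ this gives $q=l+1$ if $h$ is inner. If $h$ is outer, then $k=\lfloor l/2\rfloor$, which forces $l$ to be odd and $q=2(l+1)$. For the other types $h$ is inner. Indeed, for $D_l$ and $E_6$ the numbers $l(2l-1)/(l-1)$ and $78/4$ are not integers, and triality would give $q=14$, which is not divisible by $3$. In every case $F=[F,H]$ acts by inner automorphisms.

By \cite{bs}, the image $\bar F$ of $F$ normalizes a maximal torus. So a Sylow $p$-subgroup of the Weyl group fixes no non-zero vector of the Cartan subalgebra. For $A_{l-1}$ this means that $l=p^a$, so $p^a+1$ divides $q$. For $B_l,C_l,D_l$ it is impossible, since a Sylow $p$-subgroup lies in the symmetric group. In general $p$ divides the order of the Weyl group, and $p-1$ divides the rank because the representation is rational. The remaining possibilities for $(p,q)$ are
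$$G_2:\ (3,7);\qquad F_4,\ E_6:\ (3,13);\qquad E_8:\ (3,31),\ (5,31).$$
The order of $3$ is $6$ modulo $7$ and $30$ modulo $31$. Since $H$ acts fixed-point-freely on $\bar F/\Phi(\bar F)$, in the cases $(3,7)$ and $(3,31)$ the group $\bar F$ needs at least $6$ and $30$ generators. But the Weyl groups of $G_2$ and $E_8$ have Sylow $3$-subgroups of orders $3$ and $3^5$, so $2+1$ and $8+5$ generators suffice. Only exceptional pairs remain.
\end{proof}

\section{Bounds independent of the kernel}

We now allow any complement $H$. Suppose first that $F$ is abelian, and let $A$ be its character group, written additively. In this section $L=\bigoplus_{a\in A}L_a$ denotes the grading of $L\in\VV$ by the eigenspaces of $F$. We have $L_a^h=L_{ah}$, and $a\mapsto ah-a$ is injective for $1\ne h\in H$. The following notions are adapted from the `selective nilpotency' of \cite{kms}.

\begin{definition}
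A sequence $(a_1,\dots,a_k)$ in $A$ is \emph{independent} if $\sum a_ih_i=\sum a_i$, with $h_i\in H$, holds only when all $h_i=1$. The algebra $L$ is \emph{$k$-selective} if $[L_{a_1},\dots,L_{a_k}]=0$ for all independent sequences.
\end{definition}

Every $L\in\VV$ is $(c+1)$-selective. Indeed, if $y_i\in L_{a_i}$ and the $a_i$ are independent, then $[y_1,\dots,y_{c+1}]$ is a homogeneous component of $[\sum_h y_1^h,\dots,\sum_h y_{c+1}^h]=0$. Also,
\begin{equation}\label{few}
\begin{gathered}
\text{if $(a_1,\dots,a_k)$ is independent, then so is $(a_1,\dots,a_k,b)$}\\
\text{for all but at most $q^{k+1}$ elements $b$.}
\end{gathered}
\end{equation}
This is because a non-trivial relation has $h_{k+1}\ne1$ and so determines $b$.

\begin{lemma}\label{engel}
There are $(c,q)$-bounded numbers $p_0\ge2$ and $N$ such that $[L,{}_NL_a]=0$ whenever the order of $a$ exceeds $p_0$.
\end{lemma}

\begin{proof}
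Suppose that $\sum_{i=1}^c ah_i=ca$ with $h_1\ne1$. We also have $\sum_{g\in\langle h_1\rangle}ag=0$. In the $\ZZ H$-module defined by one generator $a$ and these two relations, $a$ has finite order. To see this, tensor with $\mathbb R$ and use an invariant Euclidean norm: the first relation gives $ah_1=a$, and then the second gives $a=0$. There are only finitely many choices of $H$ and the $h_i$. So for a suitable $p_0>q^{c+1}$ the sequence $(a,\dots,a)$ of length $c$ is independent whenever the order of $a$ exceeds $p_0$.

For any $b$, by \eqref{few} there is $j\le q^{c+1}$ such that $(b+ja,a,\dots,a)$ is independent. Hence $N=q^{c+1}+c$ will do.
\end{proof}

Call $G$ \emph{good} (for the given $c$) if $F$ is a $p$-group, abelian or not, and either $p>p_0(c,q)$, or $H$ is cyclic and $(p,q)$ is not exceptional.

\begin{proposition}\label{uniform}
If $G$ is good, then every $L\in\VV(G,c,s)$ is nilpotent of $(c,s,q)$-bounded class.
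\end{proposition}

\begin{proof}
Here `bounded' means `$(c,s,q)$-bounded'. In Steps 1--3 the kernel is abelian.

\emph{Step 1: there is a bound depending on $G,c,s$.} For cyclic $H$ and non-exceptional $(p,q)$ this follows from Proposition~\ref{dich} and Lemma~\ref{class}. Let $p>p_0$. Then all homogeneous elements are ad-nilpotent by Lemma~\ref{engel} and the definition of $\VV$, and $L$ satisfies an identity by (BZ). A finitely generated Lie algebra with an identity, in which all commutators in the generators are ad-nilpotent, is nilpotent \cite{z3}. So the free $2$-generator algebra of $\VV$ is nilpotent, and $\VV$ satisfies an Engel identity. In characteristic $0$ this implies nilpotency \cite{z2}.

\emph{Step 2: if at most $D$ components $L_a$ are non-zero, then the class is $(c,s,q,D)$-bounded.} Let $X$ consist of $0$ and the indices of these components. Record the group $H$, its action on $X$, the element $0$, and the equalities $a+b=a'$ that hold in $X$. For given $D$ and $q$ there are finitely many isomorphism types of such data. For each type that occurs in a good group with abelian kernel, fix one such group $G'$. Relabelling the components turns $L$ into a member of the corresponding $\VV(G',c,s)$, and Step 1 applies.

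\emph{Step 3: abelian kernels.} Suppose that $L$ is $(k+1)$-selective, where $1\le k\le c$. Let $u\in[L_{a_1},\dots,L_{a_k}]$ for an independent sequence. By \eqref{few}, $u$ commutes with all components except $L_{b_1},\dots,L_{b_m}$, where $m\le q^{k+1}$. Apply the Poincar\'e--Birkhoff--Witt theorem, placing the other components first. It shows that the ideal generated by $u$ is spanned by the subspaces
$$[u,{}_{j_1}L_{b_1},\dots,{}_{j_m}L_{b_m}].$$
By Lemma~\ref{engel}, each $j_ib_i$ takes at most $\max(N,p_0)$ values in the non-zero subspaces of this form. Hence the $G$-invariant ideal $I$ generated by $u$ has boundedly many non-zero components. So does $L/C_L(I)$, whose indices are differences of those of $I$.

Form the semidirect sum of $L/C_L(I)$ and the module $I$, regarded as an abelian ideal. It is a section of $L\otimes\CC[\eta]/(\eta^2)$, so it belongs to $\VV$. By Step 2 it has bounded class. Thus $u$ lies in the term $Z_g(L)$ of the upper central series for a bounded $g$, and $L/Z_g(L)$ is $k$-selective. After $c$ such steps we reach a $1$-selective quotient. It equals its zero component, so it has class at most $s$.

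\emph{Step 4: arbitrary kernels.} By Higman's theorem \cite{hi}, $F$ has $q$-bounded derived length. We use induction on this length, for all $s$ at once. Let $Z\ne F$ be the last non-trivial term of the derived series, and grade $L$ by the characters of $Z$. As in \cite{cm}, we show that $L_0=C_L(Z)$ acts nilpotently.

The group $H$ permutes the summands of $V=\bigoplus_{a\ne0}L_a$ in regular orbits, so $[V,{}_cC_{L_0}(H)]=0$. The same holds for all $G$-conjugates of $C_{L_0}(H)$. Put $\bar G=G/Z$ and $V'=V\otimes\CC\bar G$. Let $\bar G$ act on the second factor, and let $y\in L_0$ act by
$$(v\otimes g)y=[v,y^{g^{-1}}]\otimes g.$$
Then $V'C_{L_0}(H)^c=V'C_L(F)^s=0$. So the semidirect sum of $L_0$ and the abelian ideal $V'$ lies in $\VV(\bar G,c,2s)$. By induction it has bounded class, whence $[L,{}_{s'}L_0]=0$ for a bounded $s'$. Now $L\in\VV(ZH,c,s')$, and Step 3 applies.
\end{proof}

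Let $\kappa=\kappa(c,q)$ be the bound in Proposition~\ref{uniform} for $s=1$. As in \cite{km}, a free Lie ring gives an integral form of the result.

\begin{corollary}\label{ring}
If $G$ is good, there is a positive integer $\nu=\nu(G,c)$ with the following property. For every Lie ring $L$ with an action of $G$ such that $\gamma_{c+1}(C_L(H))=0$, the ideal generated by $C_L(F)$ contains $\nu\gamma_{\kappa+1}(L)$.
\end{corollary}

\begin{proof}
Let $K$ be the free Lie ring on $y_i^g$, where $1\le i\le\kappa+1$ and $g\in G$. Let $J$ be the $G$-invariant ideal generated by $C_K(F)$ and $\gamma_{c+1}(C_K(H))$. Then $(K/J)\otimes\CC\in\VV(G,c,1)$, so $\nu[y_1,\dots,y_{\kappa+1}]\in J$ for some $\nu>0$. Now apply the $G$-homomorphisms $K\to L$.
\end{proof}

Theorem~\ref{lie} and the Lie algebra part of Theorem~\ref{large} follow at once.

\section{Nilpotency class}

Let a good group $G=FH$ act on a finite $p$-group $P$, and put $m=|C_P(F)|$. Note that $p$ is odd. In the proof of Theorem~\ref{main}, including Lemma~\ref{cover}, `bounded' means `$(m,|F|)$-bounded'.

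We recall some facts on powerful $p$-groups; see \cite[Ch.~11]{khb}. A finite $p$-group of rank $r$ has a powerful characteristic subgroup of $(p,r)$-bounded index. If $Y$ is powerful of rank at most $r$, then the indices $|Y^{p^k}:Y^{p^{k+1}}|$ do not increase and are at most $p^r$. If $M,N$ are powerfully embedded in $Y$, then so are $M^p$ and $[M,N]$, and
\begin{equation}\label{pow}
(M^{p^i})^{p^j}=M^{p^{i+j}},\qquad [M^{p^i},N^{p^j}]=[M,N]^{p^{i+j}}.
\end{equation}

A non-cyclic group $F$ may have more fixed points in a section than in $P$. The next lemma deals with this.

\begin{lemma}\label{cover}
The rank of $P$ is bounded. There is a bounded number $e$ such that $C_{X/Y}(F)$ has exponent dividing $p^e$ for every $F$-invariant section $X/Y$ of $P$.
\end{lemma}

\begin{proof}
Let $B$ be a maximal abelian normal subgroup of the $p$-group $PF$. The socle of the $\FF_pF$-module $\Omega_1(B)$ has order at most $m|F|$, so $B$ has bounded rank. Then so does its $p$-group of automorphisms $PF/B$, and therefore so does $P$.

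Let $|F|=p^a$. Choose a powerful characteristic subgroup $Y_0$ of bounded index in $Y$, and put $Y_k=Y_0^{p^k}$. Say that $u\in X$ has \emph{level $k$} if $[u,f]\in Y_k$ for all $f\in F$. If $uY$ is fixed by $F$, then $u$ acts on the group $YF/Y_{3a}$ of bounded order. So a bounded power of $u$ has level $3a$. Similarly, if $u$ has level $k$, then it acts on $Y_kF/Y_{k+1}$, and a bounded power of $u$ has level $k+1$.

For all but boundedly many $k\ge3a$, the indices $|Y_j:Y_{j+1}|$ are equal for $k-a\le j\le k+a$. For such $k$ the level can be raised without taking a power. By \eqref{pow}, the group $D=Y_{k-a}/Y_{k+a+1}$ is abelian, and it is trivial or homocyclic of exponent $p^{2a+1}$. In additive notation, multiplication by $p^a$ gives an isomorphism $D/p^{a+1}D\to p^aD$. If $u$ has level $k$, the cocycle $f\mapsto[u,f]$ takes values in $p^aD$, and so corresponds to a cocycle $\beta$ with values in $D/p^{a+1}D=Y_{k-a}/Y_{k+1}$. The image of $f\mapsto[u,f]$ in this last group is $|F|\beta$, which is a coboundary. Hence $uy$ has level $k+1$ for some $y\in Y_{k-a}$.

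Continuing until $Y_k=1$, we find that a bounded power of the coset $uY$ contains an element of $C_P(F)$. Since $|C_P(F)|=m$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and of the group part of Theorem~\ref{large}]
We use powerful subgroups in the manner of Shalev \cite{sha}. By Lemma~\ref{cover} we may assume that $P$ is powerful of bounded rank. Let $p^b$ be the $p$-part of $\nu(G,c)$, and put $t=e+b$ and $Q=P^{p^t}$.

Consider the associated Lie ring $L(Q)=\bigoplus_i\gamma_i(Q)/\gamma_{i+1}(Q)$. As the action of $H$ is coprime, $C_{L(Q)}(H)$ has class at most $c$. By Lemma~\ref{cover}, $p^eC_{L(Q)}(F)=0$. Corollary~\ref{ring} therefore gives $\gamma_{\kappa+1}(Q)^{p^t}\le\gamma_{\kappa+2}(Q)$. Put $M=\gamma_{\kappa+1}(P)$. By \eqref{pow},
$$M^{p^{t(\kappa+2)}}=\gamma_{\kappa+1}(Q)^{p^t}\le\gamma_{\kappa+2}(Q)=[M,P]^{p^{t(\kappa+2)}}\le M^{p^{t(\kappa+2)+1}}.$$
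Hence all these subgroups are trivial.

Note that $|G|\le|F|^2$. If $c\le|F|$, then $b$ is $|F|$-bounded, and $Q$ is a characteristic subgroup of bounded index and of class at most $\kappa+1$. If $c>|F|$, then $b$ is $c$-bounded. For the $(c,q)$-bounded number $N=(b+1)(\kappa+2)$ we then have
$$\gamma_N(P^{p^e})=\gamma_N(P)^{p^{eN}}\le M^{p^{eN+N-\kappa-1}}\le M^{p^{t(\kappa+2)}}=1,$$
and $P^{p^e}$ is the required subgroup.
\end{proof}

We finish with the examples. The actions on simple Lie algebras used below are familiar from the theory of orthogonal decompositions \cite{kt}. The passage to groups follows the example in \cite{km}, which is the case $(p,q)=(2,3)$.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $H$ be the group of $q$th roots of unity in characteristic $p$, acting by multiplication on the additive group $F$ of the field $\FF_p(H)$. We first find an action of $G=FH$ on a complex semisimple algebra $S\ne0$ with $C_S(F)=0$ and $C_S(H)$ abelian.

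If $p=2$, induce a non-trivial character of $F$ to $G$. This represents $G$ by signed permutation matrices of size $q$, with $q$ distinct characters of $F$ on the diagonal. Take $S=\mathfrak{so}_q$. Then $C_S(F)=0$, and $C_S(H)$ consists of circulant matrices.

Let $p$ be odd and $q=l+1$, where $l=p^a$. Then $|F|=l^2$, and $H$ preserves a non-degenerate alternating form $\langle\ ,\ \rangle$ on $F$. Let $\omega$ be a complex primitive $p$th root of unity. The algebra with basis $u_f$, $f\in F$, and products $u_fu_g=\omega^{\langle f,g\rangle}u_{f+g}$ is $M_l(\CC)$. Let $F$ act by conjugation by the $u_f$, and let $H$ permute the $u_f$. Then $F$ fixes only scalars. The fixed subalgebra of $H$ is the centralizer of a semisimple matrix and has dimension $1+(l^2-1)/q=l$, so it is commutative. Take $S=\mathfrak{sl}_l$.

For $(p,q)=(3,13)$ and $(5,31)$ take $S$ of type $F_4$ and $E_8$. By \cite{ale} (see also \cite{kt}), the adjoint group has an elementary abelian subgroup of order $p^3$, without non-zero fixed points on $S$, whose normalizer induces $SL_3(p)$. An element of order $q$ in the normalizer gives the action of $G$. By Lemma~\ref{frob}(b), $C_S(H)$ has dimension $52/13=4$ or $248/31=8$, so it is a Cartan subalgebra.

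Any other exceptional $q$ is a multiple of a number $q_1$ already treated, with group $F_1H_1$ and algebra $S_1$. The field trace $F\to F_1$ makes $FH_1$ act on $S_1$. For the induced action of $G$ on the direct sum $S$ of $q/q_1$ copies of $S_1$ we have $C_S(F)=0$ and $C_S(H)\cong C_{S_1}(H_1)$.

Since $\CC\cong\overline{\mathbb Q}_p$, the algebra $S$ and the action are defined over a finite extension of $\mathbb Q_p$. In this form of $S$ choose a $G$-invariant $\ZZ_p$-lattice $\Lambda$ of full rank with $[\Lambda,\Lambda]\subseteq p^2\Lambda$. The Baker--Campbell--Hausdorff formula makes $\Lambda$ a uniform pro-$p$ group \cite[Theorem~9.8]{ddms}. Put $P_t=\Lambda/p^t\Lambda$; the action of $G$ is faithful for large $t$. The subgroup $C_{P_t}(H)$ is the image of $C_\Lambda(H)$, so it is abelian. As $\sum_{f\in F}f$ annihilates $\Lambda$, the exponent of $C_{P_t}(F)$ divides $|F|$, and its order is bounded independently of $t$.

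A subgroup of index at most $p^k$ contains the image of $p^k\Lambda$. If such subgroups had bounded derived length for infinitely many $t$, then $p^k\Lambda$, and hence $S$, would be soluble.
\end{proof}

\begin{example}\label{index}
The index in Theorem~\ref{main} cannot be bounded independently of $|F|$. Let $H\le\FF_p^*$ have order $q\ge3$ and act by scalars on $F=E\oplus\FF_p$, where $E=\FF_p^k$. Let $B$ be the additive group of affine functions $E\to\FF_p$. The group $F$ acts on $B$ through translations of $E$, and $r\in H$ acts by $b(\xi)\mapsto r^2b(r^{-1}\xi)$. Then $C_B(H)=0$ and $|C_B(F)|=p$.

Let $(b,j)\in B\times\FF_p$ act on $\ZZ[\omega]$ as multiplication by $\omega^{b(0)+j}$, and let $\Lambda$ be the induced module for $B\rtimes FH$. Put $P_t=(\Lambda/p^t\Lambda)\rtimes B$. As an $F$-module, $\Lambda$ is the sum of $q$ modules induced from faithful actions of $\FF_p$ on $\ZZ[\omega]$. So $|C_{P_t}(F)|=p^{q+1}$ for all $k$ and $t$, and $C_{P_t}(H)\le\Lambda/p^t\Lambda$ is abelian.

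Since $|B|=p^{k+1}$, a subgroup of index at most $p^k$ contains the image of $p^k\Lambda$ and has non-trivial image in $B$. As $B$ acts faithfully on the lattice $\Lambda$, the class of such a subgroup tends to infinity with $t$.
\end{example}

\end{document}
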